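\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\rd}{{\rm d}}
\newcommand{\cE}{{\mathcal E}_{\rm HF}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Hartree-Fock collapse without angular momentum]
{A Short Proof of Stellar Collapse in the Hartree-Fock Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hainzl and Schlein that spherically
symmetric solutions of the pseudo-relativistic Hartree-Fock equation with
negative energy blow up in finite time. We correct the usual virial quantity by
a two-body term with kernel $x\cdot y/|x-y|$. The direct and exchange terms can
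then be estimated together, by the particle density alone. Neither angular
momentum nor Calder\'on's commutator theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

A white dwarf heavier than the Chandrasekhar mass is expected to collapse under
its own gravity \cite{Ch,LY}. A standard model for such a star consists of $N$
fermions with kinetic energy
\[ \omega=\sqrt{p^2+m^2},\qquad p=-i\nabla,\quad m\ge 0, \]
and pair interaction $-\kappa/|x-y|$, where $\kappa>0$. In the Hartree-Fock
approximation the state is given by orthonormal orbitals
$\psi_1,\dots,\psi_N\in L^2(\bR^3)$, which solve
\begin{equation}\label{eq:HF1}
i\partial_t\psi_j=\omega\psi_j
-\kappa\sum_{l=1}^N\Big(\frac1{|\cdot|}*|\psi_l|^2\Big)\psi_j
+\kappa\sum_{l=1}^N\Big(\frac1{|\cdot|}*\psi_j\overline{\psi}_l\Big)\psi_l .
\end{equation}
The two sums are the direct term and the exchange term. The projection
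$Q_t=\sum_j|\psi_j(t)\ra\la\psi_j(t)|$, with density $\rho_t(x)=Q_t(x,x)$, then
solves
\begin{equation}\label{eq:HF2}
i\partial_tQ_t=\Big[\,\omega-\kappa\,\frac1{|\cdot|}*\rho_t+\kappa R_{Q_t},\,Q_t\Big],
\qquad R_Q(x,y)=\frac{Q(x,y)}{|x-y|}.
\end{equation}

We collect the orbitals into a column vector $\Psi:\bR^3\to\bC^N$, so that
$\rho=|\Psi|^2$. With this notation \eqref{eq:HF1} reads
\begin{equation}\label{eq:HF}
i\partial_t\Psi=(\omega-\kappa W)\Psi,\qquad
W(x)=\int\frac{\sigma(y)}{|x-y|}\,\rd y,\qquad
\sigma=\rho\,\mathbf 1-\Psi\Psi^* .
\end{equation}
We need two facts about the Hermitian matrix $\sigma(y)$. Its operator norm
satisfies $|\sigma(y)|\le\rho(y)$, and the pair density
\[ \Gamma(x,y)=\Psi(x)^*\sigma(y)\Psi(x)=\rho(x)\rho(y)-|Q(x,y)|^2 \]
is symmetric in $x$ and $y$. The conserved energy is
\[ \cE(Q)=\la\Psi,\omega\Psi\ra-\frac\kappa2\iint\frac{\Gamma(x,y)}{|x-y|}\,\rd x\,\rd y . \]

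\medskip

Fr\"ohlich and Lenzmann \cite{FL1,FL2} proved blow-up of spherically symmetric
solutions with negative energy when the exchange term is dropped. Like Glassey
and Schaeffer \cite{GS} for the relativistic Vlasov-Poisson system, they use a
virial argument: the non-negative quantity
\[ M=\sum_{k=1}^3\la x_k\Psi,\omega\,x_k\Psi\ra \]
is bounded by $t^2$ times the energy, plus $O(1+t)$. The main error term is the
commutator of $\omega$ with $x^2W$. By Calder\'on's theorem \cite{Ca}, it is
bounded if $x^2W$ is Lipschitz.

The Lipschitz bound does not follow by taking absolute values under the
integral, because the mean of $|x-y|^{-2}$ over the sphere $|y|=|x|$ diverges.
For the direct term, Newton's explicit formula supplies the necessary
cancellation. The exchange term is harder, since the products
$\psi_j\overline\psi_l$ are not radial. Hainzl and Schlein \cite{HS} treated it
by splitting the force into radial and tangential parts, integrating by parts in
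the angles, and using the conservation of $\tr L^2Q_t$, where $L=x\wedge p$.
Hainzl, Lenzmann, Lewin and Schlein \cite{HLLS} gave a second proof, which covers
states of infinite rank and more general interactions. It expands the solution in
angular momentum sectors and relies on the same conservation law.

\medskip

In this note we keep the virial strategy, but replace $M$ by $M-\kappa G$, where
\begin{equation}\label{eq:G}
G=\frac12\iint\frac{x\cdot y}{|x-y|}\,\Gamma(x,y)\,\rd x\,\rd y .
\end{equation}
Thus the potential energy is weighted along with the kinetic energy, as is
customary for wave equations. The effect is to replace the kernel $x^2/|x-y|$ in
the commutator by
\[ \frac{x^2-x\cdot y}{|x-y|}=x\cdot\frac{x-y}{|x-y|}, \]
which is one order less singular. Now absolute values can be taken, and the
inequality $|\sigma|\le\rho$ disposes of the exchange term. We can even afford
two derivatives, so that an integration by parts replaces Calder\'on's theorem.
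The correction does no harm, because $G$ grows at most linearly in time. To our
knowledge it has not been used for this problem before.

\section{The main result and its proof}

We write $\|\cdot\|$ for the $L^2$ norm and $C$ for universal constants. Scalar
products are antilinear in the first argument and include a sum over all
components, as in $\la xu,pw\ra=\sum_k\la x_ku,p_kw\ra$. The velocity operator
$v=p/\omega$ satisfies
\[ \|vu\|\le\|u\|,\qquad [x,\omega]=iv,\qquad e^{it\omega}x=(x+tv)e^{it\omega}. \]
We use without proof Hardy's inequality $\|u/|x|\|\le2\|\nabla u\|$, Sobolev's
inequality $\|u\|_{L^6}\le C\|\nabla u\|$, interpolation between weighted $L^2$
spaces, and the following local theory.

\begin{theorem}[Local well-posedness, {\cite[Theorem 1 and Section 3.1]{FL2}}]
\label{thm:loc}
Let $s\ge1/2$ and $\Psi_0\in H^s(\bR^3;\bC^N)$. Then \eqref{eq:HF} has a unique
maximal solution $\Psi\in C([0,T);H^s)\cap C^1([0,T);H^{s-1})$, and $T$ does not
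depend on $s$. The energy and the scalar products $\la\psi_j,\psi_l\ra$ are
conserved. If $T<\infty$, then $\|\Psi_t\|_{H^{1/2}}\to\infty$ as $t\to T^-$.
\end{theorem}

For orthonormal data, the associated projection $Q_t$ is the unique maximal
solution of \eqref{eq:HF2} in the energy space; see \cite[Theorem 1]{HLLS}.

We work in the space $X=\{u\in H^1(\bR^3;\bC^N):x^2u\in L^2\}$, with norm
$\|u\|_{H^1}+\|x^2u\|$. For Schwartz functions, $[x,\omega]=iv$ gives
\begin{equation}\label{eq:id}
\la\omega^{1/2}xu,\omega^{1/2}xw\ra=\la\omega u,x^2w\ra+i\la vu,xw\ra .
\end{equation}
Taking $w=u$ and using density, we see that $x:X\to H^{1/2}$ is bounded and that
\eqref{eq:id} holds for all $u,w\in X$. The first lemma records the routine fact
that the flow preserves symmetry and decay.

\begin{lemma}\label{lm:flow}
Let $\Psi_0\in X$ have orthonormal components, and suppose that the associated
projection $Q$ is spherically symmetric, that is, $Q(Rx,Ry)=Q(x,y)$ for all
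$R\in SO(3)$. Then $\rho_t$ is radial for $0\le t<T$. Moreover $\Psi$ and $W\Psi$
belong to $C([0,T);X)$, and
\begin{equation}\label{eq:rule}
\begin{aligned}
\partial_t\big(e^{it\omega}\Psi\big)&=e^{it\omega}\,(i\kappa W\Psi)
 &&\text{in } X,\\
\partial_t\big(e^{it\omega}x\Psi\big)&=e^{it\omega}\,(v\Psi+i\kappa\,xW\Psi)
 &&\text{in } H^{1/2}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The rotated initial orbitals are another orthonormal basis of the range of $Q$,
so $\Psi_0(R\,\cdot)=D\Psi_0$ for a unitary matrix $D$. Both $\Psi_t(R\,\cdot)$
and $D\Psi_t$ solve \eqref{eq:HF}. Hence they coincide, and $\rho_t$ is radial.

Since $\Psi\in C([0,T);H^1)$, Hardy's inequality shows that $W$ and $\nabla W$
belong to $C([0,T);L^\infty)$. So $W$ is a bounded operator on $X$, depending
continuously on $t$. The group $e^{-it\omega}$ is strongly continuous on $X$. This
follows in Fourier space from $|\nabla\omega|\le1$, $|\Delta\omega|\le3/|p|$ and
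Hardy's inequality. Iteration therefore solves the linear equation
\[ u_t=e^{-it\omega}\Psi_0+i\kappa\int_0^te^{-i(t-s)\omega}W_su_s\,\rd s \]
in $C([0,T);X)$, and $u=\Psi$ by uniqueness in $C([0,T);L^2)$. This gives the
first line of \eqref{eq:rule}. The second follows by differentiating
$e^{it\omega}x\Psi=(x+tv)e^{it\omega}\Psi$.
\end{proof}

Spherical symmetry enters the estimates only through the next lemma, whose first
assertion is Newton's theorem.

\begin{lemma}\label{lm:newton}
Let $\rho\ge0$ be radial with $\int\rho=N$. Then
\[ \int\frac{\max(|x|,|y|)}{|x-y|}\,\rho(y)\,\rd y=N
\qquad\text{and}\qquad
\Big\|\int\frac{|y|\,\rho(y)}{|\cdot-y|^2}\,\rd y\Big\|_{L^3}\le CN . \]
\end{lemma}

\begin{proof}
For $|x|=r$, the mean of $g(|x-y|)$ over the sphere $|y|=s$ is
$\frac1{2rs}\int_{|r-s|}^{r+s}g(z)\,z\,\rd z$. For $g(z)=1/z$ this equals
$1/\max(r,s)$. For $g(z)=s/z^2$ it equals $s^{-1}\beta(x/s)$, where
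\[ \beta(x)=\frac1{2|x|}\log\frac{|x|+1}{\big||x|-1\big|}. \]
The function $\beta$ is in $L^3$, because its only singularity is logarithmic and
it decays like $|x|^{-2}$. The $L^3$ norm of $s^{-1}\beta(\cdot/s)$ does not depend
on $s$, so Minkowski's inequality gives the second assertion.
\end{proof}

We can now prove the theorem of Hainzl and Schlein \cite[Theorem 2]{HS}.

\begin{theorem}[Blow-up]\label{thm:main}
Let $Q$ be a spherically symmetric orthogonal projection with $N=\tr Q<\infty$
and
\begin{equation}\label{eq:hyp}
\tr\,x^4Q<\infty,\qquad\tr\,(-\Delta)Q<\infty,\qquad\cE(Q)<0 .
\end{equation}
Let $Q_t$, $0\le t<T$, be the maximal solution of \eqref{eq:HF2} with $Q_0=Q$. Then
$T<\infty$, and $\tr\,(1-\Delta)^{1/2}Q_t\to\infty$ as $t\to T^-$.
\end{theorem}

\noindent{\it Remarks.}
\begin{itemize}
\item The statement in \cite{HS} also assumes $\tr L^2Q<\infty$. This is automatic
for a spherically symmetric projection of finite rank, and we do not use it.
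\item The number $N$ enters our estimates only as $\int\rho$, never as the
dimension of $\bC^N$. They therefore apply equally to $\ell^2$-valued $\Psi$, that
is, to states of infinite rank, with no condition on the angular momentum.
\end{itemize}

\begin{proof}
Choose an orthonormal basis $\Psi_0$ of the range of $Q$. By \eqref{eq:hyp} we
have $\Psi_0\in X$, so Lemma~\ref{lm:flow} applies. Set
\[ M=\|\omega^{1/2}x\Psi\|^2,\qquad A=2\re\la x\Psi,p\Psi\ra,\qquad
U(x)=\int\frac{x\cdot y}{|x-y|}\,\sigma(y)\,\rd y . \]
The correction \eqref{eq:G} is $G=\frac12\la\Psi,U\Psi\ra$. Since
$|\sigma|\le\rho$, Lemma~\ref{lm:newton} gives
\begin{equation}\label{eq:WU}
|W(x)|\le\frac N{|x|},\qquad|U(x)|\le N|x| .
\end{equation}
The quantities $M$, $A$ and $\|x\Psi\|^2$ do not change if $\Psi$ and $x\Psi$ are
replaced by $e^{it\omega}\Psi$ and $e^{it\omega}x\Psi$. Hence they are $C^1$ in
time, and their derivatives can be read off from \eqref{eq:rule}.

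\medskip

\noindent{\it Step 1.} For $0\le t<T$,
\begin{equation}\label{eq:step1}
\frac{\rd}{\rd t}(M-\kappa G)\le A+C\kappa N^2+2\kappa^2N^3 .
\end{equation}

By \eqref{eq:rule}, $\omega v=p$, and \eqref{eq:id} with $u=\Psi$ and $w=W\Psi$,
\begin{equation}\label{eq:dM}
\begin{split}
\dot M&=2\re\big\la\omega^{1/2}x\Psi,\,\omega^{1/2}(v\Psi+i\kappa\,xW\Psi)\big\ra\\
&=A-2\kappa\im\la\omega\Psi,x^2W\Psi\ra-2\kappa\re\la v\Psi,xW\Psi\ra .
\end{split}
\end{equation}
The quartic expression $G$ may be differentiated by the product rule. Indeed,
$\Psi$ is $C^1$ in $L^2$ and continuous in $X$, and the Cauchy-Schwarz and Hardy
inequalities give
\[ \iint\frac{|x||y|}{|x-y|}\,|u_1(x)||u_2(x)||u_3(y)||u_4(y)|\,\rd x\,\rd y
\le2\|u_1\|\|xu_2\|\|xu_3\|\|\nabla u_4\| , \]
where $u_1$ stands for the differentiated factor. Since $\Gamma$ and
$x\cdot y/|x-y|$ are symmetric, the factors at $x$ and at $y$ contribute equally.
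Thus, by \eqref{eq:HF},
\begin{equation}\label{eq:dG}
\dot G=2\re\la\partial_t\Psi,U\Psi\ra
=-2\im\la\omega\Psi,U\Psi\ra+2\kappa\im\la W\Psi,U\Psi\ra .
\end{equation}
Combining \eqref{eq:dM} and \eqref{eq:dG}, we obtain
\begin{equation}\label{eq:key}
\dot M-\kappa\dot G=A-2\kappa\im\la\omega\Psi,F\Psi\ra
-2\kappa\re\la v\Psi,xW\Psi\ra-2\kappa^2\im\la W\Psi,U\Psi\ra ,
\end{equation}
where
\begin{equation}\label{eq:F}
F(x)=x^2W(x)-U(x)=\int\frac{x\cdot(x-y)}{|x-y|}\,\sigma(y)\,\rd y .
\end{equation}
By \eqref{eq:WU} and $\|\Psi\|^2=N$, the last two terms in \eqref{eq:key} are
bounded by $2\kappa N^2$ and $2\kappa^2N^3$. Lemma~\ref{lm:comm} below gives
$|\im\la\omega\Psi,F\Psi\ra|\le CN^2$. This proves \eqref{eq:step1}.

\medskip

\noindent{\it Step 2.} For $0\le t<T$,
\begin{equation}\label{eq:step2}
\dot A\le2\,\cE(Q).
\end{equation}

This is the dilation inequality of \cite{FL2,HS}. By \eqref{eq:rule} and
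$i[p,W]=\nabla W$,
\[
\begin{split}
\dot A&=2\re\la v\Psi+i\kappa\,xW\Psi,\,p\Psi\ra+2\re\la x\Psi,\,i\kappa\,pW\Psi\ra\\
&=2\la v\Psi,p\Psi\ra+2\kappa\la\Psi,(x\cdot\nabla W)\Psi\ra .
\end{split}
\]
Here $v\cdot p=p^2/\omega\le\omega$. Symmetrizing in $x$ and $y$, we find
\[ \la\Psi,(x\cdot\nabla W)\Psi\ra
=-\iint\frac{x\cdot(x-y)}{|x-y|^3}\,\Gamma(x,y)\,\rd x\,\rd y
=-\frac12\iint\frac{\Gamma(x,y)}{|x-y|}\,\rd x\,\rd y , \]
the integrals being absolutely convergent by Hardy's inequality. Conservation of
energy now gives \eqref{eq:step2}.

\medskip

\noindent{\it Step 3. Conclusion.} Since $W$ is Hermitian, \eqref{eq:rule} gives
$\frac{\rd}{\rd t}\|x\Psi\|^2=2\re\la x\Psi,v\Psi\ra\le2\sqrt N\|x\Psi\|$. Hence,
by \eqref{eq:WU},
\[ |G(t)|\le\tfrac12N^{3/2}\|x\Psi_t\|\le\tfrac12N^{3/2}\|x\Psi_0\|+\tfrac12N^2t . \]
Integrating \eqref{eq:step2} and then \eqref{eq:step1}, we conclude that for
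$0\le t<T$,
\[ 0\le M(t)\le\cE(Q)\,t^2+\big(A(0)+C\kappa N^2+2\kappa^2N^3\big)\,t
+M(0)+\kappa N^{3/2}\|x\Psi_0\| . \]
As $\cE(Q)<0$, the right side is negative for large $t$. Therefore $T<\infty$, and
Theorem~\ref{thm:loc} shows that
$\tr\,(1-\Delta)^{1/2}Q_t=\|\Psi_t\|_{H^{1/2}}^2\to\infty$ as $t\to T^-$.
\end{proof}

It remains to bound the term containing $F$. We use the extension
$e^{-\tau\omega}u$ of $u$ to the half-space $\tau>0$, a classical device for
commutators that is developed systematically in \cite{LS}. The argument is
elementary here because $\nabla F$ is a multiplier on $H^{1/2}$. A similar
shortcut appears in McIntosh's work on the square root problem \cite{Mc}.

\begin{lemma}\label{lm:comm}
Let $\sigma$ be a Hermitian matrix-valued function with $|\sigma|\le\rho$, where
$\rho$ is radial and $\int\rho=N$. Let $F$ be the integral in \eqref{eq:F}. Then,
for all $u\in X$,
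\[ |\im\la\omega u,Fu\ra|\le CN\|u\|^2 . \]
\end{lemma}

\begin{proof}
With $z=x-y$, the kernel in \eqref{eq:F} is $f=|z|+y\cdot z/|z|$. Hence
\[ |\nabla_xf|\le1+\frac{|y|}{|z|},\qquad
|\nabla_x^2f|\le C\Big(\frac1{|z|}+\frac{|y|}{|z|^2}\Big). \]
These are also the distributional derivatives, since $f$ and $\nabla_xf$ are
$o(|z|^{-2})$ at $z=0$. Lemma~\ref{lm:newton} now gives
\[ |\partial_kF|\le2N,\qquad|\nabla^2F(x)|\le\frac{CN}{|x|}+b(x)
\quad\text{with }\|b\|_{L^3}\le CN . \]
By the Hardy, H\"older and Sobolev inequalities,
$\|(\nabla^2F)w\|\le CN\|\nabla w\|$ for $w\in H^1$. Since
$\|\omega w\|^2=\|\nabla w\|^2+m^2\|w\|^2$, it follows that
\begin{equation}\label{eq:mult}
\|\omega^\theta(\partial_kF)w\|\le CN\|\omega^\theta w\|
\end{equation}
for $\theta=0$ and $\theta=1$. By interpolation \cite{SW}, \eqref{eq:mult} also
holds for $\theta=1/2$, with the same constant.

Because $|F(x)|\le N|x|$, both sides of the claim are continuous in the norm
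$\|u\|_{H^1}+\|xu\|$. By density we may assume
$\hat u\in C_c^\infty(\bR^3\setminus\{0\})$. Then $u_\tau=e^{-\tau\omega}u$ tends
to zero in Schwartz space as $\tau\to\infty$. Set
$c(\tau)=\im\la\omega u_\tau,Fu_\tau\ra$. Since $F$ is Hermitian, every expression
$\la w,Fw\ra$ is real. Using this and one integration by parts, we get
\[ -c'(\tau)=\im\la(-\Delta+m^2)u_\tau,Fu_\tau\ra
=\sum_{k=1}^3\im\la\partial_ku_\tau,(\partial_kF)u_\tau\ra . \]
By $|p_k|\le\omega$ and \eqref{eq:mult} with $\theta=1/2$, we have
$|c'(\tau)|\le CN\|\omega^{1/2}u_\tau\|^2$. Therefore
\[ |c(0)|\le CN\int_0^\infty\la u,\omega e^{-2\tau\omega}u\ra\,\rd\tau
=\frac{CN}2\,\|u\|^2 . \qedhere \]
\end{proof}

\end{document}
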